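\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Inverse scattering at fixed energy for radial magnetic Schr\"odinger operators:
a necessary and sufficient condition on the decay and the angular momenta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider radial magnetic Schr\"odinger operators on $\R^2$, or outside a disc of unknown radius, whose electric
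potential and magnetic field are $O(e^{-w(r/C)})$ for some $C$, where $w$ is a convex function of $\log r$. Let
$\cL\subset\N^\star$ and $\psi(t)=\exp\sum_{l\in\cL,\,l\le t}1/l$. We prove that the phase shifts $\delta_l$,
$|l|\in\cL$, at one energy determine the potential, the field, the flux and the obstacle if and only if
$\int_1^\infty w(c\psi(t))\,t^{-2}dt=+\infty$ for every $c>0$. Positive angular momenta suffice in the presence of an
obstacle, but not in the whole plane. For compact supports the condition is that of M\"untz, and we recover and extend a
theorem of Gobin. For $\cL=\N^\star$ it shows that nonzero transparent radial potentials with the above decay exist
exactly when $\int_1^\infty w(r)\,r^{-2}dr<+\infty$.

\vspace{0.4cm}
\noindent\textit{Keywords}. Inverse scattering, magnetic Schr\"odinger operators, phase shifts, transparent potentials.\\
\textit{2020 Mathematics Subject Classification}. Primary 81U40, 35P25; Secondary 34A55, 30D60.
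\end{abstract}

\tableofcontents

\section{Introduction and statement of the main results}

This paper deals with a charged quantum particle moving in a radial electromagnetic field, either in the plane or outside
a disc. At a fixed energy, the scattering matrix of such a system is diagonal in the basis $(e^{il\theta})_{l\in\Z}$. Its
eigenvalues are written $\sigma_l=e^{2i\delta_l}$, and the $\delta_l$ are the phase shifts. Gobin \cite{Go} showed that,
outside a known disc, a compactly supported electric potential and magnetic field are determined by the $\delta_l$,
$l\in\cL$, when $\cL\subset\N^\star$ satisfies the M\"untz condition $\sum_{l\in\cL}1/l=+\infty$. His proof needs both the
compact supports and the obstacle, and he left the case of the whole plane open.

Some strong assumption at infinity cannot be avoided. Grinevich and Novikov \cite{GN} found nonzero radial Schwartz
potentials on $\R^2$ which are transparent, that is, all their $\sigma_l$ equal $1$. They also proved that no nonzero
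exponentially decreasing potential is transparent. This leads to the following question.
\begin{center}
\emph{Given a rate of decay, which sets of phase shifts determine the operator?}
\end{center}
We answer it by a necessary and sufficient condition. We work with the Complex Angular Momentum method, which goes back to
Regge \cite{Re} and was developed for inverse problems by Loeffel \cite{Lo}, Ramm \cite{Ra}, and Daud\'e and Nicoleau
\cite{DN}. The condition we arrive at was found by Fuchs \cite{Fu} (for exponential weights) and Malliavin \cite{Ma} in the
theory of weighted approximation. Our contribution is to show that it governs the nonlinear inverse scattering problem, in
both directions.

\subsection{The framework}

We use polar coordinates $(r,\theta)$ and study
\[ H=(-i\nabla-A)^2+V(r),\qquad A=\frac{\gamma(r)}{r}(-\sin\theta,\cos\theta), \]
on $\{r>r_0\}$ with the Dirichlet condition if $r_0>0$, and on $\R^2$ if $r_0=0$. The magnetic field is
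$b(r)=\gamma'(r)/r$.

\begin{definition}
A \emph{configuration} is a triple $(r_0,V,\gamma)$ with $r_0\ge0$ and $\gamma(r)=\gamma(r_0)+\int_{r_0}^r s\,b(s)\,ds$,
where $V$ and $b$ are real measurable functions on $(r_0,+\infty)$ such that
$(1+r)^{1+\epsilon}|V|+(1+r)^{2+\epsilon}|b|$ is bounded for some $\epsilon>0$. The real number $\gamma(r_0)$ is arbitrary
if $r_0>0$ and is zero if $r_0=0$. Potentials which agree almost everywhere are identified.
\end{definition}

The total flux is $2\pi\gamma_\infty$, where $\gamma_\infty=\lim_{r\to\infty}\gamma(r)$, and
$\gamma(r)-\gamma_\infty=O(r^{-\epsilon})$.

\begin{definition}
A \emph{weight} is a function $w(r)=\int_0^rN(s)\,ds/s$, where $N:[0,+\infty)\to[0,+\infty]$ is nondecreasing, vanishes on
$[0,1)$ and tends to $+\infty$. A configuration belongs to the class $\mathcal C_w$ if, for some $C>0$,
\[ |V(r)|+|b(r)|\le Ce^{-w(r/C)},\qquad r>r_0. \]
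\end{definition}

Thus $e^{-w}$ decays faster than any power. The choice $w=+\infty$ on $(1,+\infty)$ gives all compactly supported
configurations, and $w=(r-1)_+$ gives all exponentially decreasing ones. To $\cL\subset\N^\star$ we associate the
nondecreasing function
\[ \psi(t)=\exp\Big(\sum_{l\in\cL,\ l\le t}\frac1l\Big). \]
It satisfies
\begin{equation}\label{psi}
\psi(s)\le es\quad\text{and}\quad\psi(st)\le es\,\psi(t)\qquad(s\ge1,\ t\ge0).
\end{equation}

\subsection{The main results}

By scaling we take the energy equal to $1$. Put $D=r\,d/dr$ and $[u,v]=u\,Dv-v\,Du$. The function $u(r)e^{il\theta}$ is
annihilated by $H-1$ when $u$ solves, with $\nu=l$,
\begin{equation}\label{rad}
D^2u=Q_\nu u,\qquad Q_\nu(r)=(\nu-\gamma(r))^2+r^2(V(r)-1).
\end{equation}
We let $\nu$ be complex. The \emph{Jost solutions} $F^\pm(r,\nu)$ of \eqref{rad} are defined by
$\sqrt r\,F^\pm\sim e^{\pm ir}$ at infinity. The \emph{regular solution} $\Phi(r,\nu)$ is defined by $\Phi(r_0)=0$,
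$D\Phi(r_0)=1$ if $r_0>0$. If $r_0=0$, it is the solution $\Phi\sim r^\nu$ constructed in Section \ref{secsol} for
$\re\nu>-1/2$. The \emph{Jost functions} $\alpha,\beta$ and the phase shifts are given by
\[ \Phi=\alpha(\nu)F^++\beta(\nu)F^-,\qquad
\sigma_l=e^{2i\delta_l}=e^{i\pi(l+\frac12)}\frac{\alpha(l)}{\beta(l)}\quad(l\ge0). \]
Equation \eqref{rad} is invariant under $(\nu,\gamma)\mapsto(-\nu,-\gamma)$, and $\sigma_{-l}$ is the number $\sigma_l$ of
the \emph{reflected} configuration $(r_0,V,-\gamma)$. We only use the $\sigma_l$, that is, the phase shifts modulo $\pi$.
Objects attached to a second configuration carry a tilde.

\begin{theorem}\label{main}
Let $w$ be a weight and $\cL\subset\N^\star$. The following assertions are equivalent.
\begin{enumerate}
\item[(a)] For every $c>0$,
\begin{equation}\label{M}
\int_1^{+\infty}\frac{w(c\,\psi(t))}{t^2}\,dt=+\infty.
\end{equation}
\item[(b)] Two configurations of $\mathcal C_w$ with $r_0,\tilde r_0>0$ such that $\sigma_l=\tilde\sigma_l$ for all
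$l\in\cL$ are equal.
\item[(c)] Two configurations of $\mathcal C_w$ with $r_0,\tilde r_0\ge0$ such that $\sigma_l=\tilde\sigma_l$ for all
$|l|\in\cL$ are equal.
\end{enumerate}
Moreover, if (a) fails, then for every $r_0\ge0$ there is a continuous $V\not\equiv0$ such that $(r_0,V,0)$ belongs to
$\mathcal C_w$ and has the same $\sigma_l$ as $(r_0,0,0)$ for all $|l|\in\cL\cup\{0\}$.
\end{theorem}

When the fluxes are known to agree, only the difference of the two configurations has to decay rapidly.

\begin{theorem}\label{relative}
Assume (a). Consider two arbitrary configurations such that $|V-\tilde V|+|\gamma-\tilde\gamma|\le Ce^{-w(r/C)}$ for large
$r$. If $\sigma_l=\tilde\sigma_l$ for all $|l|\in\cL$, they are equal. If $r_0,\tilde r_0>0$, it is enough that
$\sigma_l=\tilde\sigma_l$ for all $l\in\cL$.
\end{theorem}

For $\cL=\N^\star$ we have $\psi(t)\asymp t$, and Theorem \ref{main} closes, for radial potentials, the gap between the
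two results of \cite{GN}.

\begin{coro}
If $\int_1^\infty w(r)r^{-2}dr=+\infty$, the scattering matrix at one energy determines a configuration of $\mathcal C_w$.
Otherwise there is a nonzero continuous radial potential on $\R^2$, bounded by $Ce^{-w(r/C)}$, which is transparent at
that energy.
\end{coro}

So uniqueness holds for the decay $e^{-r/\log r}$ and fails for the decay $e^{-r/\log^2r}$. Finally, the negative angular
momenta cannot be dropped from (c). The theorem of \cite{Go} becomes false if one simply removes the obstacle.

\begin{prop}\label{oneside}
There are two different configurations with $r_0=\tilde r_0=0$, with smooth compactly supported potentials and fields and
with the same flux, such that $\sigma_l=\tilde\sigma_l$ for all $l\ge0$.
\end{prop}

\begin{remark}
\begin{enumerate}
\item For compact supports, (a) says that $\psi$ is unbounded, which is the M\"untz condition. Even in this case (b) goes
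beyond \cite{Go}: the radius of the obstacle is recovered, the field need only be bounded, and the flux is determined
exactly. In \cite{Go}, $\gamma_\infty$ is found modulo $2$ and the remaining even integer is absorbed by relabelling the
phase shifts.
\item For the decay $e^{-cr^p}$, (a) reads $\int_1^\infty\psi(t)^pt^{-2}dt=+\infty$. An arithmetic progression of
difference $d$ is thus sufficient if and only if $p\ge d$. For Gaussian decay the even angular momenta suffice and the
multiples of $3$ do not, although they satisfy the M\"untz condition. For exponential decay one may omit all prime $l$,
since then $\psi(t)\asymp t/\log t$, but no set of positive density.
\item The counterexamples of Theorem \ref{main} have no magnetic field, and we make no claim of sharpness for sets of
angular momenta other than those in (b) and (c).
\end{enumerate}
\end{remark}

The earlier results closest to ours, besides \cite{Go,GN}, are the following.
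\begin{itemize}
\item \textit{Radial potentials without magnetic field.} Loeffel \cite{Lo} proved that the function $\alpha/\beta$
determines the potential. For compact supports, Ramm \cite{Ra} proved the sufficiency of the M\"untz condition, and
Horv\'ath \cite{Ho} proved its necessity in some classes of potentials. Daud\'e and Nicoleau \cite{DN} obtained a local
uniqueness theorem, using all large $l$, for the sum of a compactly supported potential and a potential analytic in a
half-plane. They note that their method does not reach general exponentially decreasing differences, and they dispute an
earlier announcement of uniqueness for general short-range potentials. Theorem \ref{relative} covers such differences, but
it is not a local statement.
\item \textit{Non-radial coefficients.} The whole scattering matrix at one energy determines exponentially decreasing
potentials and fields in dimension at least three \cite{No,ER,PSU}. For dimension two, with very rapidly decreasing
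electric and vector potentials, see \cite{GST,PT}. For the Aharonov--Bohm effect with obstacles see \cite{EIO}.
\item \textit{Partially indistinguishable fields.} Axially symmetric deformations which preserve one angular momentum
channel, and the spectrum of a second one, are studied in \cite{Pu}. Proposition \ref{oneside} concerns infinitely many
channels, but a single energy.
\end{itemize}

\subsection{Plan of the proof}

\noindent\underline{Step 1.} In Section \ref{direct} we factor out of \eqref{rad} an exponential which contains the
magnetic potential. What remains is a damped oscillator. Its energy gives a bound on $\Phi$ which is uniform up to
$r=+\infty$, and this replaces the Bessel asymptotics on compact sets used in \cite{Go}. We also study the solutions on
the ray $\arg\nu=\pi/4$, where there is no turning point.

\medskip\noindent\underline{Step 2.} As in \cite{Ra,DN,Go}, we consider $\Delta=\alpha\tilde\beta-\tilde\alpha\beta$. In
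Section \ref{secext} we bound it by the moments of $e^{-w}$. Under (a), it vanishes identically as soon as it vanishes on
$\cL$.

\medskip\noindent\underline{Step 3.} In Section \ref{secBM} we show that $\alpha/\tilde\alpha$ extends to an entire
function without zeros, which forces the fluxes to agree. A Borg--Marchenko argument in the style of \cite{Be,DN}, carried
out on the four diagonal rays, then identifies the configurations.

\medskip\noindent\underline{Step 4.} When (a) fails, we construct in Section \ref{secopt} rapidly decreasing functions
which are almost biorthogonal to the products of regular solutions. Schauder's theorem turns them into a counterexample.

\medskip
Appendix \ref{app} contains the function theory, with proofs. The letter $x$ always denotes the real part of the complex
variable at hand, and $C$, $M$ are constants which may change from line to line.

\section{Direct scattering}\label{direct}

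\subsection{The regular solution and the Jost solutions}\label{secsol}

Let $E(r,\nu)$ be the solution of $DE=(\nu-\gamma)E$ with $E(r_0,\nu)=1$ if $r_0>0$, and
$E=r^\nu\exp(-\int_0^r\gamma(s)\,ds/s)$ if $r_0=0$. This is the factor which appears in the zero modes of Aharonov and
Casher \cite{AC}. Since $D\gamma=r^2b$, the function $u=Ey$ solves \eqref{rad} if and only if
\begin{equation}\label{y}
y''+\frac{2\kappa}{r}\,y'+(1-V-b)\,y=0,\qquad\kappa(r)=\nu-\gamma(r)+\tfrac12 .
\end{equation}
Every solution of \eqref{y} satisfies
\begin{equation}\label{energy}
\big(|y|^2+|y'|^2\big)'=-\frac{4\re\kappa}{r}|y'|^2+2(V+b)\re(y\bar y').
\end{equation}
The regular solution is $\Phi=Ey$, where $(y,y')(r_0)=(0,1/r_0)$ if $r_0>0$ and $(y,y')(0)=(1,0)$ if $r_0=0$. With
$K(s,r)=(s/r)^{2\nu+1}\exp(2\int_s^r\gamma(t)\,dt/t)$, it is obtained by iteration from
\begin{equation}\label{volt}
y'(r)=y'(r_0)K(r_0,r)-\int_{r_0}^rK(s,r)(1-V-b)(s)\,y(s)\,ds,
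\end{equation}
where the first term is absent if $r_0=0$. Hence $\Phi$ is entire in $\nu$ if $r_0>0$, and holomorphic for $\re\nu>-1/2$
if $r_0=0$.

The function $f=\sqrt r\,u$ solves
\begin{equation}\label{f}
f''+f=\Big(\frac{(\nu-\gamma)^2-1/4}{r^2}+V\Big)f ,
\end{equation}
and the coefficient on the right is integrable at infinity. By the usual Volterra equation, the $F^\pm$ are entire in
$\nu$, their asymptotics may be differentiated, $[F^+,F^-]=-2i$, and $\overline{F^+(r,\nu)}=F^-(r,\bar\nu)$. The vector
$(\alpha,\beta)$ never vanishes, and $\beta=\bar\alpha$ for real $\nu$.

We write $\Phi^\flat(r,\nu)$ for the regular solution of the reflected configuration at $-\nu$. It solves \eqref{rad}, and
we put $\Phi^\flat=\alpha^\flat F^++\beta^\flat F^-$. If $r_0>0$, then $\Phi^\flat=\Phi$. If $r_0=0$, letting $r\to0$
gives
\begin{equation}\label{flat}
-2i(\alpha^\flat\beta-\beta^\flat\alpha)=[\Phi^\flat,\Phi]=2\nu,\qquad|\re\nu|<\tfrac12 .
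\end{equation}

\begin{lemma}\label{growth}
Fix $r_1>r_0$.
\begin{enumerate}
\item For $x=\re\nu\ge\sup|\gamma|$ and all $r\ge r_1$, we have $|\Phi|+|\Phi'|\le C^{x+1}(1+|\nu|)\,r^{x+M}$.
\item The functions $F^\pm(r_1,\nu)$ and $DF^\pm(r_1,\nu)$ are bounded by $\exp\big(C(1+|\nu|)\log(2+|\nu|)\big)$. The
same holds for $|\alpha|+|\beta|$ and for its inverse, on $\C$ if $r_0>0$ and for $\re\nu\ge0$ if $r_0=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case $\re\kappa>0$. By \eqref{energy}, $|y|^2+|y'|^2$ is at most its initial value times $\exp\int|V+b|$.
Moreover $|E|\le C^{x+1}r^{x+M}$, which gives the first assertion.

The coefficient in \eqref{f} has a uniformly bounded integral over $[r_1+|\nu|^2,+\infty)$, so $\sqrt rF^\pm$ and their
derivatives are uniformly bounded there. Between two radii $s<r$, both $|E|$ and, by \eqref{energy}, $|y|^2+|y'|^2$ change
by a factor at most $C(r/s)^{C(1+|\nu|)}$, in either direction. This gives the bound on $F^\pm$ and $DF^\pm$. It also gives
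upper and lower bounds of the required form on $(|\Phi|+|D\Phi|)(r_1)$. For these we start from $r_0$ if $r_0>0$. If
$r_0=0$, we start from a small radius at which $|y-1|+|y'|\le1/2$ for all $\re\nu\ge0$, which exists by \eqref{volt}.
Finally, the matrix which sends $(\alpha,\beta)$ to $(\Phi,D\Phi)(r_1)$ has entries $F^\pm,DF^\pm$ and determinant $-2i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{oneside}]
Choose $b\ne\tilde b$ in $C_c^\infty((0,1))$ with $\int s\,b\,ds=\int s\,\tilde b\,ds$, and a smooth compactly supported
$\chi$ equal to $1$ on $[0,1]$. Put $V=\chi-b$ and $\tilde V=\chi-\tilde b$. By \eqref{volt}, $y=\tilde y=1$ on $[0,1]$ for
every $l\ge0$. So $D\Phi/\Phi=l-\gamma(1)=D\tilde\Phi/\tilde\Phi$ at $r=1$. The two equations coincide for $r\ge1$, hence
$\Phi$ and $\tilde\Phi$ are proportional there.
\end{proof}

\subsection{Asymptotics on a diagonal ray}

We diagonalize \eqref{y} in the manner of the WKB method. On an interval where $\kappa\neq0$ and $\zeta=r/\kappa$ avoids
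$(-\infty,-1]\cup[1,+\infty)$, put, with the principal square root,
\[ \tau=\frac{\zeta}{1+\sqrt{1-\zeta^2}},\qquad p=\frac{\sqrt{1-\zeta^2}}{\zeta},\qquad
\vartheta=\frac{|\tau'|+|V+b|}{|1-\tau^2|}. \]
Then $|\tau|<1$, $\tau^{-1}+\tau=2\kappa/r$ and $\tau^{-1}-\tau=2p$. In particular $\re\tau$ and $\re p$ have the sign of
$\re\kappa$.

\begin{lemma}\label{ricc}
Let $y$ solve \eqref{y}, and put $a=y+\tau y'$ and $\xi=(y'+\tau y)/a$. Wherever $a\ne0$ and $|\xi|\le1$,
\[ |a'/a+\tau|\le2\vartheta\qquad\text{and}\qquad|\xi'+2p\,\xi|\le4\vartheta . \]
\end{lemma}

\begin{proof}
By \eqref{y}, $a'+\tau a=\tau'y'+\tau(V+b)y$ and $(a\xi)'+\tau^{-1}a\xi=(\tau'+V+b)y$. It remains to insert
$y=a(1-\tau\xi)/(1-\tau^2)$ and $y'=a(\xi-\tau)/(1-\tau^2)$.
\end{proof}

The first inequality shows that $a$ cannot reach $0$ as long as $|\xi|\le1$.

\begin{prop}\label{ray}
Fix $r>r_0$ and let $\nu\to\infty$ with $\arg\nu=\pi/4$. Then $\alpha(\nu)\ne0$ eventually, and
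\begin{align}
\log|\Phi(r,\nu)|&=\begin{cases}x\log(r/r_0)-\log|\nu|+O(1)&\text{if }r_0>0,\\
x\log r+O(1)&\text{if }r_0=0,\end{cases}\label{ray1}\\
\Phi(r,\nu)F^-(r,\nu)/\alpha(\nu)&=O(1/|\nu|),\label{ray2}\\
\log|\alpha(\nu)/\Phi(r,\nu)|&=S(r,\nu)-\gamma_\infty\log|\nu|+O(1),\label{ray3}
\end{align}
where the function $S$ does not depend on the configuration.
\end{prop}

\begin{proof}
On bounded intervals $\int_{r_0}^r|K(s,r)|\,ds=O(1/|\nu|)$. So \eqref{volt} gives $y=1+O(1/|\nu|)$ and $y'=O(1/|\nu|)$ if
$r_0=0$. If $r_0>0$, it gives $y=O(1/|\nu|)$ on bounded intervals, and then $y(r)\sim1/(2\nu)$ and $y'(r)=O(|\nu|^{-2})$.
This proves \eqref{ray1}, together with $y'(r)/y(r)\to0$ and $D\Phi/\Phi=\nu+O(1)$ at $r$.

For large $\nu$ we have $\im Q_\nu>0$. Hence $\im(\overline{F^-}DF^-)$ increases to its limit $-1$, so $F^-\ne0$ and
$\im(DF^-/F^-)<0$. Since $2i\alpha=\Phi F^-\,(D\Phi/\Phi-DF^-/F^-)$, we get $\alpha\neq0$ and \eqref{ray2}.

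For \eqref{ray3} we apply Lemma \ref{ricc} for $s\in[r,+\infty)$. There $\kappa=\nu+O(1)$ and
$\arg\kappa\in[\pi/6,\pi/3]$, so that, uniformly,
\[ |1-\zeta^2|\asymp(1+|\zeta|)^2,\quad|1-\tau^2|\asymp1,\quad
\Big|\frac{d\tau}{d\zeta}\Big|\le\frac{C}{(1+|\zeta|)^2},\quad
\re p\ge\frac{\im p^2}{2|p|}\ge\frac{1}{C|\zeta|(1+|\zeta|)} . \]
Since $\zeta'=1/\kappa+\zeta^2b$, it follows that
\[ \vartheta\le\frac{C}{|\nu|(1+|\zeta|)^2}+C(|V|+|b|). \]
Thus $\int_r^\infty\vartheta\le C$. Also, for each fixed $T$,
$\vartheta\le C_T|\nu|^{-1}\re p+C(|V|+|b|)\mathbf 1_{s\ge T}$. As long as $|\xi|\le1$ we therefore have
\[ |\xi(s)|\le|\xi(r)|+4\int_r^se^{-2\int_t^s\re p}\,\vartheta(t)\,dt
\le o(1)+\frac{2C_T}{|\nu|}+C\int_T^\infty(|V|+|b|). \]
Choosing $T$ and then $\nu$ large, we get $|\xi|\le1/2$ on $[r,+\infty)$. The logarithmic derivative of $\sqrt s\,E$ is
$\kappa/s=\tau+p$, so Lemma \ref{ricc} gives
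\[ \log|\sqrt s\,E(s)a(s)|=\log|\Phi(r)|+\int_r^s\re p+O(1). \]
As $s\to+\infty$ we have $\tau\to-i$, whence $\sqrt s\,Ea=2\alpha e^{is}+o(1)$. Consequently
$\log|\alpha/\Phi(r)|=\int_r^\infty\re p+O(1)$.

Let $p_0$ be the function $p$ for $\gamma=0$, and put $S=\int_r^\infty\re p_0$. The derivative
$\partial p/\partial\kappa=1/(s\sqrt{1-\zeta^2})$ equals $1/s+O(s/|\nu|^2)$ for $s\le|\nu|$ and is $O(|\nu|/s^2)$ for
$s\ge|\nu|$. Hence
\[ \int_r^\infty(p-p_0)\,ds=-\int_r^{|\nu|}\frac{\gamma(s)}{s}\,ds+O(1)=-\gamma_\infty\log|\nu|+O(1).\qedhere \]
\end{proof}

\subsection{The limit of the phase shifts}

The next limit is a familiar feature of the Aharonov--Bohm effect (see \cite{RY,Go}). We prove it under our hypotheses.

\begin{lemma}\label{limit}
For a configuration of $\mathcal C_w$, we have $\sigma_l\to e^{i\pi\gamma_\infty}$ as $l\to+\infty$.
\end{lemma}

\begin{proof}
Put $\mu=\nu-\gamma_\infty$ and
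\begin{equation}\label{q}
q=V+\frac{(\nu-\gamma)^2-\mu^2}{r^2},\qquad\text{so that}\quad Q_\nu=\mu^2-r^2+r^2q .
\end{equation}
Let $\nu=l$ be large. On $r\ge\mu/2$ we have $|q|\le C_jr^{-j}$ for every $j$, uniformly in $l$. It follows that $Q_l>0$
on $(r_0,\mu-1]$, so $\Phi$ and $D\Phi$ are positive there. Put $f=\sqrt r\,\Phi/(2|\alpha|)=\cos(r+\arg\alpha)+o(1)$ and
\[ \mathcal E=f'^2+k^2f^2,\qquad k^2=\max(1-\mu^2/r^2,\,1/\mu). \]
Since $k$ is nondecreasing, $\mathcal E'\ge2q_*ff'$ with $q_*=\mu^2/r^2-1+k^2+q-1/(4r^2)$. On $[\mu/2,\mu-1]$, both $q_*$
and $ff'$ are positive. On $[\mu-1,+\infty)$ we have $\mathcal E'\ge-\sqrt\mu\,|q_*|\mathcal E$ and
$\int|q_*|=O(1/\mu)$. As $\mathcal E\to1$ at infinity, we obtain $|f|+|f'|\le C\sqrt\mu$ on $[\mu/2,+\infty)$.

Let $f_0=\sqrt{\pi r/2}\,J_\mu(r)=\cos(r-\pi\mu/2-\pi/4)+o(1)$. We use the standard facts
$|J_\mu(r)|\le\min\big(1,(r/2)^\mu/\Gamma(\mu+1)\big)$ and $J_\mu'=\mu J_\mu/r-J_{\mu+1}$. They show that $f_0$ and $f_0'$
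are exponentially small at $r=\mu/2$, and that $\int_{\mu/2}^\infty|qff_0|\to0$. So the Wronskian of $f$ and $f_0$ at
infinity, which is $\pm\sin(\arg\alpha+\pi\mu/2+\pi/4)$, tends to $0$. Since $\alpha/\beta=e^{2i\arg\alpha}$, the lemma
follows.
\end{proof}

\section{Inverse scattering}

In this section we assume (a), and we prove (b), (c) and Theorem \ref{relative}. Put
\[ \Delta=\alpha\tilde\beta-\tilde\alpha\beta,\qquad
\Delta^\flat=\alpha^\flat\tilde\beta^\flat-\tilde\alpha^\flat\beta^\flat . \]
For $l\ge0$, the equality $\sigma_l=\tilde\sigma_l$ means that $\Delta(l)=0$. Moreover
\begin{equation}\label{Delta}
-2i\Delta(\nu)=\lim_{r\to+\infty}[\Phi,\tilde\Phi].
\end{equation}

\subsection{First part of the proof: from $\cL$ to complex angular momenta}\label{secext}

Let $m(p)=\sup_{r\ge1}r^pe^{-w(r)}$ for $p\geq 0$. This function is finite, nondecreasing and at least $1$.

\begin{prop}\label{ext}
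Suppose that the two configurations belong to $\mathcal C_w$, or that they satisfy the decay hypothesis of Theorem
\ref{relative}. If $\sigma_l=\tilde\sigma_l$ for all $l\in\cL$, then $\Delta\equiv0$.
\end{prop}

\begin{proof}
By Proposition \ref{mall} it suffices to prove that, for $x=\re\nu$ large,
\begin{equation}\label{moment}
|\Delta(\nu)|\le C^{x+1}(1+|\nu|)^M\,m(2x+M).
\end{equation}
Fix a large $r_1$. In the setting of Theorem \ref{relative}, we integrate the identity
$D[\Phi,\tilde\Phi]=(\tilde Q_\nu-Q_\nu)\Phi\tilde\Phi$ from $r_1$ to infinity. Then \eqref{moment} follows from
\eqref{Delta}, Lemma \ref{growth} and the inequality $r^pe^{-w(r/C)}\le C^pm(p)$.

Suppose now that both configurations are in $\mathcal C_w$. Their fluxes may differ. But $\cL$ is infinite by (a), so Lemma
\ref{limit} shows that $n=\tilde\gamma_\infty-\gamma_\infty$ is an even integer. We may assume that $n\ge0$. With the
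notation \eqref{q}, the column $U=(\Phi,\Phi')$ solves $U'=(A_\mu+R)U$, where
\[ A_\mu=\begin{pmatrix}0&1\\ \mu^2/r^2-1&-1/r\end{pmatrix},\qquad R=\begin{pmatrix}0&0\\ q&0\end{pmatrix}. \]
Likewise $\tilde U'=(A_{\mu-n}+\tilde R)\tilde U$. The map $u\mapsto u'+\mu u/r$ sends solutions of Bessel's equation of
order $\mu$ to solutions of order $\mu-1$. It acts on $(u,u')$ by the matrix
\[ T_\mu=\begin{pmatrix}\mu/r&1\\ \mu(\mu-1)/r^2-1&(\mu-1)/r\end{pmatrix}. \]
Put $T=T_{\mu-n+1}\cdots T_\mu$, with $T=\mathrm{Id}$ if $n=0$. Then $T$ is a polynomial in $\mu$ and $1/r$, it satisfies
$T'=A_{\mu-n}T-TA_\mu$, and $T\to(-1)^{n/2}\mathrm{Id}$ as $r\to+\infty$. Hence $r\det(TU,\tilde U)$ tends to
$\pm2i\Delta$, and
\[ \big(r\det(TU,\tilde U)\big)'=r\det(TRU,\tilde U)+r\det(TU,\tilde R\tilde U). \]
For $r\ge r_1$ we have $r^p|V|\le C^{p+1}m(p)$ and
$r^p|\gamma-\gamma_\infty|\le\int_r^\infty s^{p+1}|b|\,ds\le C^{p+1}m(p+3)$, and similarly for the second configuration.
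Integrating from $r_1$ to infinity and using Lemma \ref{growth}, we obtain \eqref{moment} again.
\end{proof}

If $r_0,\tilde r_0>0$, then $\Delta^\flat=\Delta$. If $\sigma_{-l}=\tilde\sigma_{-l}$ for all $l\in\cL$, Proposition
\ref{ext} applies to the reflected configurations. So $\Delta\equiv0$ and $\Delta^\flat\equiv0$ in all the cases under
consideration, and it only remains to prove Theorem \ref{BM} below.

\subsection{Second part of the proof: the flux, the potentials and the obstacle}\label{secBM}

\begin{theorem}\label{BM}
Two configurations such that $\Delta\equiv0$ and $\Delta^\flat\equiv0$ are equal.
\end{theorem}

\begin{proof}
\underline{Step 1: either both have an obstacle or neither has.} Suppose that $\tilde r_0>0=r_0$. For $|\re\nu|<1/2$, both
$(\alpha,\beta)$ and $(\alpha^\flat,\beta^\flat)$ are multiples of the nonzero vector $(\tilde\alpha,\tilde\beta)$. This
contradicts \eqref{flat}.

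\medskip\noindent\underline{Step 2: the fluxes are equal.} We have $(\alpha,\beta)=t\,(\tilde\alpha,\tilde\beta)$, where
$t$ is holomorphic and has no zeros. If there are obstacles, $t$ is entire. If there are none, $t$ is defined for
$\re\nu>-1/2$, and the analogous function $t^\flat$ for $\re\nu<1/2$. By \eqref{flat}, $tt^\flat=1$ in the common strip, so
$t$ again extends to an entire function without zeros. In both cases $t$ has finite order by Lemma \ref{growth}, so it is
the exponential of a polynomial. On the ray $\arg\nu=\pi/4$, $\log|t|$ is therefore a polynomial in $|\nu|$. But
\eqref{ray1} and \eqref{ray3} give
\[ \log|t(\nu)|=(\tilde\gamma_\infty-\gamma_\infty)\log|\nu|+\mathrm{const}\cdot|\nu|+O(1). \]
Hence $\gamma_\infty=\tilde\gamma_\infty$.

\medskip\noindent\underline{Step 3: comparison of the Jost solutions.} Fix $r>\max(r_0,\tilde r_0)$ and put
\[ P(\nu)=F^+(r,\nu)\tilde F^-(r,\nu)-F^-(r,\nu)\tilde F^+(r,\nu). \]
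This is an entire function of order at most $1$. For large $\nu$ on the ray $\arg\nu=\pi/4$, let
$\Psi=\Phi/\alpha=F^++(\beta/\alpha)F^-$. Since $\beta/\alpha=\tilde\beta/\tilde\alpha$,
\[ P=\Psi\tilde F^--\tilde\Psi F^-=\frac{\Psi}{\tilde\Psi}\,\tilde\Psi\tilde F^--\frac{\tilde\Psi}{\Psi}\,\Psi F^- . \]
By \eqref{ray3} and Step 2, $|\Psi/\tilde\Psi|\asymp1$. So $P\to0$ on this ray by \eqref{ray2}. The same holds for
$\arg\nu=-\pi/4$ because $P(\bar\nu)=-\overline{P(\nu)}$, and for $\arg\nu=\pm3\pi/4$ by reflection, using
$\Delta^\flat\equiv0$. The Phragm\'en--Lindel\"of theorem in the four sectors and Liouville's theorem give $P\equiv0$.

\medskip\noindent\underline{Step 4: conclusion.} Let $\nu$ be real. The functions $F^\pm$ are conjugate and their
Wronskian is not zero, so they do not vanish. By Step 3, $F^+/F^-=\tilde F^+/\tilde F^-$ for $r>\max(r_0,\tilde r_0)$.
Applying $D$ gives $(F^-)^2=(\tilde F^-)^2$. Hence $F^-=\pm\tilde F^-$ with a constant sign, and $Q_\nu=\tilde Q_\nu$
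almost everywhere. Taking $\nu=0$ and $\nu=1$, we get $\gamma=\tilde\gamma$ and $V=\tilde V$ on this half-line. So $\Phi$
and $\tilde\Phi$ are proportional there for every $\nu$. If $0<r_0<\tilde r_0$, this gives $\Phi(\tilde r_0,\nu)\equiv0$,
which contradicts \eqref{ray1}. By symmetry, $r_0=\tilde r_0$.
\end{proof}

\begin{remark}
For a radial potential on $\R^d$, $d\ge3$, separation of variables leads to \eqref{rad} with $\gamma=0$ and
$\nu=l+(d-2)/2$. Then $\Delta^\flat(\nu)=\Delta(-\nu)$, and Proposition \ref{mall} applies to $\Delta(\cdot+(d-2)/2)$. So
without magnetic field, Theorem \ref{relative} holds in every dimension, with the phase shifts $\delta_l$, $l\in\cL$.
\end{remark}

\section{Necessity of the condition}\label{secopt}

We now assume that the integral \eqref{M} converges for some $c>0$, and we prove the last assertion of Theorem \ref{main}.
It shows that (b) and (c) both fail. Throughout this section $\gamma=0$.

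Fix $r_0\ge0$, and put $r_1=r_0+1$, $r_2=r_0+2$ and $R_n=n/100$. Let $g_0$ and $\Omega$ be given by Lemma \ref{extremal},
and put $g(\lambda)=(\varepsilon/(e^2r_1))^{2\lambda}g_0(\lambda)$. We take $\varepsilon=1/400$ if $\psi$ is unbounded, and
$\varepsilon$ large if $\psi$ is bounded. In both cases, by \eqref{psi} and Lemma \ref{extremal}, there is an integer
$n_0\ge100\,r_2$ such that
\begin{equation}\label{choice}
\varepsilon\psi(n+2)\le R_n\quad(n\ge n_0),\qquad|g'(l)|\ge(4r_2)^{2l}\quad(l\in\cL,\ l>n_0).
\end{equation}
Let $\omega(r)=(1+r)^{-2}e^{-w(c'r)}$ with $c'=\min(c/\varepsilon,1/R_{n_0})$. This function is bounded below on
$[0,R_{n_0}]$. We look for $V$ in the set
\[ \mathcal K=\{V\in C([r_0,+\infty),\R):\ |V|\le\eta\,\omega\},\qquad0<\eta\le1/100, \]
which is convex and closed for the supremum norm. All constants below are uniform in $V\in\mathcal K$ and in $\eta$. A
superscript $V$ or $0$ indicates the potential, and $\langle u,v\rangle=\int_{r_0}^\infty uv\,r\,dr$.

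\subsection{A family of decreasing solutions}

For $n\ge n_0$ let $\mathcal D_n=\{\lambda:\re\lambda\ge1/2,\ |\lambda|\ge n+1/2\}$. We impose a boundary condition at
$R_n$, well before the turning point $r\approx|\lambda|$.

\begin{lemma}\label{X}
For $V\in\mathcal K$ and $\lambda\in\mathcal D_n$, equation \eqref{rad} with $\nu=\lambda$ has a unique solution $X_n$ such
that $X_n(r_1)=1$ and $(DX_n+\lambda X_n)(R_n)=0$. It is holomorphic in $\lambda$, continuous in $V$, and real for real
$\lambda$. For $r_1\le r\le R_n$,
\begin{equation}\label{X1}
|X_n|\le2(er_1/r)^x,\qquad|DX_n+\lambda X_n|\le r|X_n|.
\end{equation}
If moreover $\lambda\in\mathcal D_{n+1}$, then
\begin{equation}\label{X2}
|D^i(X_{n+1}-X_n)|\le C|\lambda|^2(er_1/R_n)^{2x}(r/r_1)^x,\qquad i=0,1.
\end{equation}
\end{lemma}

\begin{proof}
The equation is even in $\lambda$. So the solutions which satisfy the condition at $R_n$ are the multiples of
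$r^{-\lambda}y$, where $y$ solves \eqref{y} with $\kappa=1/2-\lambda$, $y(R_n)=1$ and $y'(R_n)=0$. We apply Lemma
\ref{ricc} on $[r_1,R_n]$. Here $|\kappa|\ge n$ and $|\tau|\le|\zeta|\le1/100$. Also
$|\tau'|=|2\kappa\tau^2/(r^2(1-\tau^2))|\le2/(n|1-\tau^2|)$, so that $\int\vartheta\le0.031$. Since $\re p\le0$,
integrating from $R_n$ towards $r_1$ gives $|\xi|\le0.01+4\int\vartheta<1/7$. Thus $y$ does not vanish and $|y'/y|\le1$.
From $\tau+\tau^{-1}=2\kappa/r$ we get $|\re\tau|\le2|\tau|^2|\re\kappa|/r\le2rx/n^2$, hence $\int|\re\tau|\le x$. Therefore
$|y(r)/y(r_1)|\le2e^x$. This proves the first assertions and \eqref{X1}.

Let $\Theta$ be the solution with $\Theta(r_1)=0$ and $D\Theta(r_1)=1$. Then $X_{n+1}-X_n=[X_n,X_{n+1}]\,\Theta$.
Evaluating the Wronskian at $R_n$, we bound it by $C|\lambda|(er_1/R_n)^{2x}$. By \eqref{energy} with $\nu=\lambda$, we
have $|\Theta|+|D\Theta|\le C|\lambda|(r/r_1)^x$ on $[r_1,R_n]$. This gives \eqref{X2}.
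\end{proof}

We now normalize the regular solutions. For an integer $k>n_0$, the functions $\Phi(\cdot,k)$ and $D\Phi(\cdot,k)$ are
positive and increasing on $(r_0,r_1]$, and $-DX_{k-1}(r_1,k)\ge1$ by \eqref{X1}. So there is a positive multiple
$\varphi_k$ of $\Phi(\cdot,k)$ such that
\begin{equation}\label{norm}
[X_{k-1}(\cdot,k),\varphi_k]=1.
\end{equation}
It satisfies $0\le\varphi_k,D\varphi_k\le1$ on $(r_0,r_1]$. By \eqref{energy},
\begin{equation}\label{phik}
|\varphi_k|+|D\varphi_k|\le Ck^2r_2^k\qquad\text{on }(r_0,r_2].
\end{equation}
For $0\le k\le n_0$ we take $\varphi_k=\Phi(\cdot,k)$. For fixed $k$, the functions $\varphi^V_k$ and $D\varphi^V_k$ are
continuous in $V$ and, by \eqref{energy}, polynomially bounded in $r$ uniformly in $V$. Put
\[ G_k^V=(2r_2)^{-2k}\varphi_k^V\varphi_k^0 . \]
The Wronskian $[\varphi_k^0,\varphi_k^V]$ vanishes at $r_0$, and
$D[\varphi_k^0,\varphi_k^V]=r^2V\varphi_k^0\varphi_k^V$. Moreover $\sigma_{-k}=\sigma_k$. By \eqref{Delta}, our task is
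therefore to find $V\in\mathcal K\setminus\{0\}$ such that
\begin{equation}\label{goal}
\langle V,G_k^V\rangle=0\qquad\text{for all }k\in\cL\cup\{0\}.
\end{equation}

\subsection{An almost biorthogonal system}

\begin{prop}\label{biorth}
For $V\in\mathcal K$ and $l\in\cL$ with $l>n_0$, there are real continuous functions $Z_l^V$, vanishing on $[r_0,r_1]$,
such that
\[ |Z_l^V|\le C4^{-l}\omega,\qquad|\langle Z_l^V,G_k^V\rangle-\delta_{kl}|\le C2^{-k}4^{-l}\quad(k\in\cL,\ k>n_0). \]
Here $\delta_{kl}$ is the Kronecker symbol. Each map $V\mapsto Z_l^V$ is continuous for the supremum norm and has
relatively compact range.
\end{prop}

\begin{proof}
\underline{Step 1: contour integrals.} Let $\Gamma_n$ be the boundary of $\mathcal D_n$, oriented upwards. It consists of
two vertical half-lines and a circular arc, and its distance to the integers is at least $1/2$. Put
\[ g_l(\lambda)=\frac{g(\lambda)}{(\lambda-l)\,g'(l)} . \]
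Then $g_l(k)=\delta_{kl}$ for $k\in\cL$, and $|g_l|\le2(4r_2)^{-2l}|g|$ on $\Gamma_n$. Fix $i,j\in\{0,1\}$ and put
$Y_n=D^iX_n^V\cdot D^jX_n^0$. By Lemma \ref{X}, for $r_1\le r\le R_n$,
\[ |Y_n|\le C|\lambda|^2(er_1/r)^{2x}\ \text{ on }\mathcal D_n,\qquad
|Y_{n+1}-Y_n|\le C|\lambda|^3(e^2r_1/R_n)^{2x}\ \text{ on }\mathcal D_{n+1}. \]
Let $h(\lambda)$ be either $\lambda$ or $\lambda/(\lambda^2-k^2)$, with $k\in\cL$ and $k>n_0$. On the contours,
$|h|\le2|\lambda|$. Define
\[ I_n(r)=\frac1{2\pi i}\int_{\Gamma_n}g_l\,h\,Y_n\,d\lambda,\qquad
\mathcal J_n(r)=\frac1{2\pi i}\int_{\Gamma_{n+1}}g_l\,h\,(Y_{n+1}-Y_n)\,d\lambda . \]
These numbers are real, by symmetry with respect to the real axis. By Cauchy's theorem, $I_{n+1}-I_n=\mathcal J_n$, except
when $h$ has a pole and $n=k-1$. In that case we must add the residue $\frac12\delta_{kl}Y_{k-1}(r,k)$.

Recall that $|g(\lambda)|\le(\varepsilon\psi(|\lambda|)/(e^2r_1))^{2x}e^{-\Omega(|\lambda|)}$. On the arc of
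$\Gamma_{n+1}$, \eqref{choice} gives $|g|\,(e^2r_1/R_n)^{2x}\le e^{-\Omega(|\lambda|)}$. On the half-lines $2x=1$, and the
same quantity is at most $C|\lambda|e^{-\Omega(|\lambda|)}$. Hence
\begin{equation}\label{J}
|\mathcal J_n(r)|\le C(4r_2)^{-2l}e^{-w(c\psi(n+2))-\sqrt n},\qquad r_1\le r\le R_n .
\end{equation}
In the same way, $I_n(r)$ obeys the bound \eqref{J} if in addition $r\ge\varepsilon\psi(n+1)$, and
$|I_{n_0}|\le C(4r_2)^{-2l}$ on $[r_1,R_{n_0}]$. So $I=\lim I_n$ exists, locally uniformly in $r$ and uniformly in $V$. On
$[r_1,R_{n_0}]$ it equals the residue, if there is one, plus a term $O((4r_2)^{-2l})$ which is uniform in $k$.

\medskip\noindent\underline{Step 2: decay.} Let $r\ge R_{n_0}$, and also $r\ge k$ if $h$ has a pole. We claim that
\begin{equation}\label{I}
|I(r)|\le C(4r_2)^{-2l}\omega(r).
\end{equation}
The inequality $\varepsilon\psi(n+1)\le r$ holds for $n=n_0$. If it holds for all $n$, then $I(r)=\lim I_n(r)=0$.
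Otherwise let $n$ be the last index for which it holds, so that $r<\varepsilon\psi(n+2)\le R_n$. Then $n\ge100r$ and
$w(c\psi(n+2))\ge w(c'r)$. Now \eqref{I} follows from $I=I_n+\sum_{n'\ge n}\mathcal J_{n'}$.

\medskip\noindent\underline{Step 3: definition of $Z_l^V$.} Let $\mathcal H_l$ be the function $I$ for $h=\lambda$ and
$i=j=0$. Then $D\mathcal H_l$ is the sum of the functions $I$ for $(i,j)=(1,0)$ and $(0,1)$. Choose a smooth $\chi$ with
$\chi=0$ for $r\le r_1$ and $\chi=1$ for $r\ge r_2$, and put
\[ Z_l^V=-4(2r_2)^{2l}\,\chi\,r^{-2}D\mathcal H_l . \]
Steps 1 and 2 give $|Z_l^V|\le C4^{-l}\omega$. Each $I_n$ is continuous in $V$ by dominated convergence. By \eqref{rad}, it
is also Lipschitz on $[r_1,R_n]$, uniformly in $V$. The uniform convergence of $I_n$, the bound by $\omega$ and Ascoli's
theorem give the continuity and compactness statements.

\medskip\noindent\underline{Step 4: the pairings.} We use the classical Wronskian identity for products of solutions (see
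\cite{Bo,PTr}). Put $P_k=\varphi_k^V\varphi_k^0$ and $Y=X_n^VX_n^0$. From
$D[X_n,\varphi_k]=(k^2-\lambda^2)X_n\varphi_k$ we get
\[ D\big([X_n^V,\varphi_k^V]\,[X_n^0,\varphi_k^0]\big)=(\lambda^2-k^2)(P_k\,DY-Y\,DP_k). \]
Hence $2P_k\,D\mathcal H_l=D(\mathcal W_{kl}+P_k\mathcal H_l)$, where
\[ \mathcal W_{kl}=\lim_{n\to\infty}\frac1{2\pi i}\int_{\Gamma_n}\frac{\lambda\,g_l(\lambda)}{\lambda^2-k^2}\,
[X_n^V,\varphi_k^V]\,[X_n^0,\varphi_k^0]\,d\lambda . \]
The function $\mathcal W_{kl}$ is a combination of four functions $I$ with coefficients
$\pm D^{1-i}\varphi_k^V\,D^{1-j}\varphi_k^0$. By \eqref{I}, $\mathcal W_{kl}+P_k\mathcal H_l\to0$ at infinity. By
\eqref{norm}, the four residues add up to $\delta_{kl}/2$. So Step 1 and \eqref{phik} give
\[ \mathcal W_{kl}+P_k\mathcal H_l=\tfrac12\delta_{kl}+O\big(k^4r_2^{2k}(4r_2)^{-2l}\big)\qquad\text{on }[r_1,r_2]. \]
Integrating by parts, we conclude that
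\[ \langle Z_l^V,G_k^V\rangle=2(2r_2)^{2l-2k}\int_{r_1}^{r_2}\chi'\,(\mathcal W_{kl}+P_k\mathcal H_l)\,dr
=\delta_{kl}+O(k^44^{-k}4^{-l}).\qedhere \]
\end{proof}

\subsection{Construction of the potential}

\underline{Step 1: large angular momenta.} Split $\cL\cup\{0\}$ into $\cL_0=\{k\le k_0\}$ and $\cL_1=\{k>k_0\}$. We take
$k_0\ge n_0$ so large that the matrix $\mathcal B^V=(\langle Z_l^V,G_k^V\rangle-\delta_{kl})_{k,l\in\cL_1}$ has norm at
most $1/2$ on $\ell^\infty(\cL_1)$. By dominated convergence, $V\mapsto\mathcal B^V$ is norm continuous. For a real
$U\in C_c((r_0,r_1))$, put
\[ \mathcal S^VU=U-\sum_{l\in\cL_1}d_lZ_l^V,\qquad
d=(\mathrm{Id}+\mathcal B^V)^{-1}\big(\langle U,G_k^V\rangle\big)_{k\in\cL_1}. \]
Then $\mathcal S^VU=U$ on $(r_0,r_1)$, $|\mathcal S^VU|\le C\|U\|_\infty\,\omega$, and
$\langle\mathcal S^VU,G_k^V\rangle=0$ for all $k\in\cL_1$.

\medskip\noindent\underline{Step 2: small angular momenta.} For $k\in\cL_0$ consider the linear forms
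$\Lambda_k^V(U)=\langle\mathcal S^VU,G_k^V\rangle$. We claim that the $\Lambda_k^0$ are linearly independent. Suppose that
$\sum_{k\in\cL_0}c_k\Lambda_k^0=0$. Expanding $(\mathrm{Id}+\mathcal B^0)^{-1}$ in a Neumann series, we find bounded
coefficients $c_k$, $k\in\cL_1$, such that
\[ \sum_{k\in\cL\cup\{0\}}c_kG_k^0=0\qquad\text{on }(r_0,r_1). \]
On this interval $|D^jG_k^0|\le C_j(1+k)^{2j}4^{-k}$, so the series may be differentiated term by term. As a multiple of
the square of a solution of $D^2u=(k^2-r^2)u$, the function $G_k^0$ satisfies
\[ (D^3+4r^2D+4r^2)\,G_k^0=4k^2DG_k^0 . \]
Hence $\sum c_kk^2G_k^0$ is constant. The constant is zero, because $G_k^0\to0$ as $r\to r_0$ for $k\ge1$. By induction,
$\sum c_kk^{2j}G_k^0=0$ for all $j\ge0$. For fixed $r$, the real analytic function
$\theta\mapsto\sum c_kG_k^0(r)\cos k\theta$ thus has zero Taylor series at $0$. So all its Fourier coefficients vanish.
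Since $G_k^0\not\equiv0$, all the $c_k$ are zero, which proves the claim.

Choose functions $U_j$, $j\in\cL_0$, with $\Lambda_k^0(U_j)=\delta_{kj}$, and a function $U_*\in C_c((r_0,r_1))$ outside
their span. By continuity at $V=0$, we can fix $\eta$ so small that the matrix $(\Lambda_k^V(U_j))$ is within $1/2$ of the
identity for all $V\in\mathcal K$. Then there is a unique $U^V\in U_*+\operatorname{span}(U_j)$ annihilated by all the
$\Lambda_k^V$. It is nonzero, and it is continuous and bounded as a function of $V$.

\medskip\noindent\underline{Step 3: the fixed point.} For $s>0$ small, the map $V\mapsto s\,\mathcal S^VU^V$ sends
$\mathcal K$ into itself. By Proposition \ref{biorth} and the uniform convergence of $\sum d_lZ_l^V$, it is continuous and
has relatively compact range. By Schauder's theorem it has a fixed point $V$. This $V$ satisfies \eqref{goal} by Steps 1
and 2, and $V=sU^V\not\equiv0$ on $(r_0,r_1)$. Since $|V|\le\omega$, the configuration $(r_0,V,0)$ is in $\mathcal C_w$. The
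proof of Theorem \ref{main} is complete.\qed

\appendix

\section{Holomorphic functions vanishing on $\cL$}\label{app}

The results of this appendix are essentially due to Fuchs \cite{Fu} and Malliavin \cite{Ma}. We prove them in the form in
which we use them, which includes infinite weights.

\subsection{The Fuchs product}

The product
\[ \Pi(z)=\prod_{l\in\cL}\frac{l-z}{l+z}\,e^{2z/l} \]
is holomorphic for $\re z>-1$. Its zeros are the points of $\cL$, and they are simple.

\begin{lemma}\label{fuchs}
For $x=\re z\ge0$ we have $|\Pi(z)|\le(C\psi(|z|))^{2x}$. If moreover $\operatorname{dist}(z,\cL)\ge1/3$, then
$|\Pi(z)|\ge(\psi(|z|)/C)^{2x}$. For $l\in\cL$ we have $|\Pi'(l)|\ge(\psi(l)/C)^{2l}$.
\end{lemma}

\begin{proof}
Put
\[ a_l=\log\Big|\frac{l+z}{l-z}\Big|=\operatorname{artanh}\frac{2lx}{l^2+|z|^2}
=\frac12\log\Big(1+\frac{4lx}{|l-z|^2}\Big)\ge0 . \]
For $l>2|z|$ we have $a_l=2x/l+O(x|z|^2/l^3)$. With \eqref{psi}, this gives
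\[ \log|\Pi(z)|=2x\log\psi(|z|)+O(x)-\sum_{l\in\cL,\ l\le2|z|}a_l , \]
and the upper bound follows. Suppose that $\operatorname{dist}(z,\cL)\ge1/3$. If $x\le|z|/2$, each term of the last sum is
at most $16x/|z|$. If $x>|z|/2$, the sum is at most $\sum_{1\le l\le2|z|}\log\big(3|z|/\max(|l-x|,1/3)\big)$, which is
$O(|z|)$ by Stirling's formula. In both cases the sum is $O(x)$, and the lower bound follows. For the last assertion, we
apply the minimum principle to $\Pi(z)/(z-l)$ on $|z-l|\le1/3$ and use \eqref{psi}.
\end{proof}

\begin{lemma}\label{extremal}
Suppose that the integral \eqref{M} converges for some $c>0$, and put $\Omega(t)=w(c\psi(t+2))+2\sqrt t$. There is a
function $g_0$, holomorphic for $\re z>0$, real on the real axis and vanishing on $\cL$, such that
\[ |g_0(z)|\le\psi(|z|)^{2x}e^{-\Omega(|z|)},\qquad|g_0'(l)|\ge(\psi(l)/C)^{2l}\quad(l\in\cL). \]
\end{lemma}

\begin{proof}
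The function $\Omega$ is finite and nondecreasing, and $\Omega(t)/(1+t^2)$ is integrable. Let $g_1$ be the holomorphic
function, positive on the real axis, with
\[ \log|g_1(z)|=-\frac2\pi\int_\R\frac{x\,\Omega(|t|)}{|z-it|^2}\,dt . \]
Seen from $z$, the set $\{it:|t|\ge|z|\}$ has harmonic measure $1/2$. So $|g_1(z)|\le e^{-\Omega(|z|)}$. Also
$g_1(l)\ge e^{-Cl}$ for $l\ge1$. We take $g_0=C^{-2z}\,\Pi\,g_1$, with the constant $C$ of Lemma \ref{fuchs}.
\end{proof}

\subsection{A uniqueness theorem}

\begin{prop}\label{mall}
Assume (a). Let $F$ be holomorphic on a half-plane $\re z\ge x_0\geq 0$ and satisfy
$|F(z)|\le C^{x+1}(1+|z|)^Mm(2x+M)$ there. If $F(l)=0$ for all large $l\in\cL$, then $F\equiv0$.
\end{prop}

\begin{proof}
Suppose that $F\not\equiv0$. We shall contradict (a).

\medskip\noindent\underline{Step 1: removing the zeros.} Translating $\cL$ by an integer and deleting finitely many points
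changes $\psi$ by bounded factors, and so does not affect (a). We may therefore assume that $x_0=0$ and that $F$ vanishes
on $\cL$. By Lemma \ref{fuchs},
\[ \Big|\frac{F(z)}{(1+z)^M\Pi(z)}\Big|\le C^{x+1}\,\frac{m(2x+M+2)}{\psi(|z|)^{2x}} . \]
Inside the discs $|z-l|<1/3$, $l\in\cL$, this follows from the maximum principle and \eqref{psi}.

For $p>0$ let $\varrho(p)=\inf\{r:N(r)\ge p\}\ge1$. The supremum defining $m(p)$ is attained at $\varrho(p)$, so that
$m(p+M)\le m(M)\,\varrho(p+M)^p$. Multiplying the above quotient by $e^{-C(z+1)}$ and increasing $M$, we obtain a
holomorphic $f\not\equiv0$ and $M\ge1$ such that
\begin{equation}\label{watson}
|f(z)|\le\Big(\frac{\varrho(2x+M)}{\psi(|z|)}\Big)^{2x},\qquad x\ge0 .
\end{equation}

\medskip\noindent\underline{Step 2: a recursion.} For $j\ge0$ let $\psi_j=\psi(4^j)$, and let $K_j>0$ be the least number
such that $|f(z)|\le K_j^{2x}$ on the half-disc $B_j=\{x\ge0,\ |z|\le4^j\}$. The sequence $K_j$ is nondecreasing. By
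\eqref{watson} and the maximum principle, $K_j\psi_j\le\varrho(2\cdot4^j+M)$. Consequently
\[ n_j:=N\Big(\frac{K_j\psi_j}{16e^2}\Big)\le(M+2)\,4^j . \]
We claim that, for $j\ge1$,
\begin{equation}\label{rec}
n_j4^{-j}\le2M4^{-j}+C\,(1-K_{j-1}/K_j).
\end{equation}
We may assume that $n_j\ge2M$. Put $R=4^j$ and $X=n_j/(8(M+2))\le R/8$, and let $\Sigma$ be the segment
$[X+iR/16,\,X+iR/8]\subset B_{j-1}$. Since $2X+M\le n_j$, we have $\varrho(2X+M)\le K_j\psi_j/(16e^2)$. On $\Sigma$ we
have $\psi(|z|)\ge\psi_j/(16e)$ by \eqref{psi}. So, by \eqref{watson}, the superharmonic function
$v=2x\log K_j-\log|f|$, which is nonnegative on $B_j$, is at least $2X$ on $\Sigma$.

The Green function of $B_j$ with pole at $\zeta\in\Sigma$ is
\[ \mathcal G(z,\zeta)=\frac12\log\Big(1+\frac{4xX}{|z-\zeta|^2}\Big)
-\frac12\log\Big(1+\frac{4R^2xX}{|R^2-z\bar\zeta|^2}\Big). \]
The integral of its first term over the whole line $\re\zeta=X$ is $2\pi\min(x,X)$. So
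$\frac1\pi\int_\Sigma\mathcal G(z,\zeta)|d\zeta|$ is at most $2X$. It is harmonic off $\Sigma$ and vanishes on
$\partial B_j$, hence it is at most $v$ by the minimum principle. For $z\in B_{j-1}$ and $s=xX/R^2\le1/16$, we have
$\mathcal G\ge\frac12\log(1+16s)-\frac12\log(1+5s)\ge2s$. Thus $v\ge xX/(8\pi R)$ on $B_{j-1}$, which means that
$K_{j-1}\le K_je^{-X/(16\pi R)}$. As $X/R\le1/8$, this proves \eqref{rec}.

\medskip\noindent\underline{Step 3: summation.} The numbers $t_j=4^jK_j/K_0$ increase from $1$ to $+\infty$. For
$t\le t_j$, \eqref{psi} gives $\psi(t)\le eK_j\psi_j/K_0$. So $N(c\psi(t))\le n_j$ for $t\le t_j$, with
$c=\min(1/e,K_0/(16e^3))$. By \eqref{rec},
\[ \int_1^\infty\frac{N(c\psi(t))}{t^2}\,dt\le\sum_{j\ge1}\frac{n_j}{t_{j-1}}
\le C+C\sum_{j\ge1}\Big(\frac1{K_{j-1}}-\frac1{K_j}\Big)<+\infty . \]
Equivalently, $\sum4^{-j}N(c\psi_j)<+\infty$. Now $w(c\psi_0)=0$, and
$w(c\psi_j)-w(c\psi_{j-1})\le\log(4e)\,N(c\psi_j)$ by \eqref{psi}. Hence $\sum4^{-j}w(c\psi_j)<+\infty$, which contradicts
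\eqref{M}.
\end{proof}

\end{document}
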